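\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newcommand{\kk}{\mathbf k}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\al}{\alpha}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal degenerations in Kac--Moody flag varieties]
{The minimal degeneration singularities in Kac--Moody flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
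We determine the minimal degeneration singularities for the orbits of a
parabolic subgroup of finite type on any flag variety of any Kac--Moody group,
in any characteristic. They are affine spherical varieties of rank at most
three. In affine type, twisted or not, they are horospherical of rank at most
two, apart from three series and six further varieties, for which we give
equations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Two orbits of an algebraic group form a \emph{minimal degeneration} if they are
adjacent in the closure order. H.~Kraft and C.~Procesi \cite{KP} found the
corresponding singularities for classical nilpotent orbits. For parabolic
orbits on finite dimensional flag varieties, M.~Brion and P.~Polo \cite{BP}
showed under additional hypotheses that the singularities are orbit closures of
highest weight vectors or certain multicones.

A.~Malkin, V.~Ostrik and M.~Vybornov \cite{MOV} treated the affine Grassmannian
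of a simple group in characteristic $0$, starting from J.~Stembridge's list
\cite{St} of adjacent dominant coweights. Their main theorem says that in
simply-laced type one gets only Kleinian singularities of type $A$ and closures
of minimal nilpotent orbits. In the other types they met further singularities
$ac_n$, $ag_2$, $cg_2$, which they called quasi-minimal.

\subsection{}
D.~Juteau \cite{Ju} proved the non-equivalences among these singularities
conjectured in \cite{MOV}. Through Coulomb branches, $ac_n$, $ag_2$ and $cg_2$
have been identified with abelian hyperk\"ahler quotients \cite{BGHSZ,BLSS}.
Normality in positive characteristic is studied in \cite{BR}. For twisted affine
Grassmannians the smooth locus is found in \cite{BH,PZ}, and T.~Haines and
T.~Richarz \cite[Remark 5.5]{HR} ask which singularities occur.

\subsection{}
We solve the problem in a setting that contains those of \cite{BP} and
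\cite{MOV}. Let $G$ be the Kac--Moody group of an arbitrary generalized Cartan
matrix, over an algebraically closed field $\kk$ of arbitrary characteristic.
Let $P,Q$ be standard parabolic subgroups, with $P$ of finite type, so that the
$P$-orbits on $G/Q$ have finite dimension. Let $S$ be the transverse slice to a
minimal degeneration of these orbits. A reductive group $M$, defined in
\S\ref{slices}, acts on $S$.

\begin{theoremA}
The slice $S$ is an affine spherical $M$-variety of rank at most $3$. It is the
cone over a Schubert variety of the Levi subgroup of $P$, with respect to the
$\Q$-divisor of Theorem~\ref{cone}. It is one of the following:
\begin{enumerate}
\item the orbit closure of a highest weight vector in a Weyl module of $M$;
\item the horospherical $M$-variety with the rank two monoid \eqref{monoid};
\item a cone given by one of the rows III--VII of Theorem~\ref{list}.
\end{enumerate}
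The third case does not occur if $G$ is finite dimensional or if its Cartan
matrix is symmetric.
\end{theoremA}

\subsection{}
We call the singularities of the third kind \emph{quasi-minimal}. For $n\ge2$
and positive divisors $d,f$ of an integer $E$ put
\[
Z_n(E;d,f)=\{x_1y_1+\dots+x_ny_n=u^{E/d}w^{E/f}\}\git\Gm ,
\]
where $x_i,y_i,u,w$ have weights $1,-1,d,-f$. Write $\A^4\git(a_1,\dots,a_4)$
for the quotient of $\A^4$ by $\Gm$ acting with the given weights, and let
$\boldsymbol\mu_3$ act on $\A^4$ with weights $1,1,2,2$.

\begin{theoremB}
The quasi-minimal singularities for $G$ of affine type are exactly the
following. Each occurs in the type shown on its left.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|lll}
C_n^{(1)}&Z_n(2;2,2)=ac_n\\
A_{2n}^{(2)}&Z_n(2;2,1)\\
D_{n+1}^{(2)}&Z_n(2;1,1)\\
G_2^{(1)}&Z_2(3;3,3)=ag_2,&\A^4/\boldsymbol\mu_3=cg_2,&\A^4\git(1,3,-1,-2)\\
D_4^{(3)}&Z_2(3;1,1),&\{x_1y_1+x_2y_2=z^3\},&\A^4\git(3,3,-1,-2)
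\end{array}
\]
\end{theoremB}

By the comparison in \cite[\S9]{PR}, this covers all pairs of parahoric subgroups
of a simply connected, absolutely almost simple, tamely ramified group over
$\kk((t))$. In particular it answers the question of Haines and Richarz for these
groups. The equations for $ac_n$, $ag_2$, $cg_2$ agree with
\cite{BGHSZ,BLSS}. For the two threefolds $M$ is a torus, so the bound on the
rank in Theorem~A is sharp.

\subsection{}
Section~\ref{prelim} fixes notation. In Section~\ref{conesec} we show that $S$
is a cone over a Schubert variety $Y$. In Section~\ref{dihsec} we prove a
``Dihedral Lemma'' on the torus-stable curves of $Y$, and in
Section~\ref{listsec} we deduce a classification which takes the place of
Stembridge's list. Theorem~A is proved in Section~\ref{Asec} and Theorem~B in
Section~\ref{Bsec}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
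Let $T\subset B\subset G$ be the standard torus and Borel subgroup and $W$ the
Weyl group. All roots considered are real. A set $I$ of vertices of the Dynkin
diagram defines a Weyl group $W_I$, a root system $\Phi_I$, a parabolic subgroup
$P_I$ and a Levi subgroup $L_I\supset T$. We take $P=P_I$ with $W_I$ finite, and
put $L=L_I$ and $B_L=B\cap L$. Fix a cocharacter $\sigma$ such that
$\pr{\al_i}\sigma$ is zero for $i\in I$ and positive for $i\notin I$.

Let $\Lambda$ be a dominant weight whose stabilizer is the Weyl group of $Q$, and
$\LL$ the corresponding very ample line bundle on $G/Q$. The $T$-fixed points
are $x_\xi$, $\xi\in W\Lambda$, and the Schubert varieties are
$X_\xi=\overline{Bx_\xi}$. Their inclusion order is generated by the relations
$\xi<s_\beta\xi$ for $\beta>0$ with $\pr\xi{\beta^\vee}>0$. Hence
\begin{equation}\label{level}
\xi\le\eta\ \Longrightarrow\ \pr\xi\sigma\ge\pr\eta\sigma,
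\text{ with equality if and only if }\eta\in W_I\xi .
\end{equation}

We use the following standard facts; see \cite{Ku}, and \cite{Mat,BK,Ka} for
arbitrary characteristic.
\begin{enumerate}
\item Schubert varieties are normal. For $W_K$ finite, the direct image of the
structure sheaf under $P_K\times^BX_\xi\to P_KX_\xi$ is the structure sheaf.
\item An irreducible closed $T$-stable curve is a $\PP^1$ joining two points
$x_\xi$ and $x_{s_\beta\xi}$, with tangent weights $\pm\beta$.
\item (Chevalley's formula.) The section $\varphi_\xi$ of $\LL$ of weight $-\xi$
has divisor $\sum\pr\eta{\beta^\vee}X_\eta$ on $X_\xi$. The sum is over the
Schubert divisors, written with $\eta=s_\beta\xi$ and $\beta>0$.
\end{enumerate}

\subsection{Slices}\label{slices}
The $P$-orbits are the sets $Px_\mu$ with $\mu\in W\Lambda$ dominant for
$\Phi_I$; such a $\mu$ is the least element of $W_I\mu$. Throughout the paper
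$\nu\leadsto\mu$ is a minimal degeneration. That is, $\mu<\nu$ are dominant for
$\Phi_I$, and
\begin{equation}\label{minimal}
\mu\le\eta\le\xi,\quad \xi\in W_I\nu\quad\Longrightarrow\quad
\eta\in W_I\mu\cup W_I\nu .
\end{equation}
Let $K$ and $K'$ be the sets of $i\in I$ with $s_i\mu=\mu$ and $s_i\nu=\nu$
respectively. Put $M=L_K$, $B_M=B\cap M$, $X=\overline{Px_\nu}$ and
\[
S=\{x\in X:\ \lim_{t\to\infty}\sigma(t)x=x_\mu\}.
\]
This is the intersection of $X$ with the orbit of $x_\mu$ under the unipotent
radical of the parabolic subgroup opposite to $P$. For affine Grassmannians it is
the slice used in \cite{MOV}.

The variety $S$ is $M$-stable and closed in the affine open set
$\{\varphi_\mu\ne0\}$ of $X$. There is a finite dimensional connected unipotent
subgroup $U'\subset P$ such that the action gives an isomorphism
\begin{equation}\label{product}
U'\times S\simeq\{\varphi_\mu\ne0\}.
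\end{equation}
This is the Kazhdan--Lusztig decomposition \cite[Lemma A.4]{KL} at the largest
element of $W_I\mu$, translated by the longest element of $W_I$. In particular
$S$ is normal and irreducible. It meets $Px_\mu$ only in $x_\mu$, so
$S\setminus\{x_\mu\}\subset Px_\nu$.

\subsection{Cones}\label{cones}
For an effective $\Q$-Cartier $\Q$-divisor $D$ on a normal projective variety
$Y$ we put, following Demazure \cite{De},
\[
C(Y,D)=\Spec\bigoplus_{i\ge0}H^0(Y,\OO(\lfloor iD\rfloor)).
\]
If $\psi:Y'\to Y$ is a morphism of normal projective varieties with
$\psi_*\OO=\OO$, then $C(Y',\psi^*D)=C(Y,D)$.

For a dominant weight $\chi$ of $M$, let $\LL_\chi$ be the line bundle on $M/B_M$
whose space of sections is dual to the Weyl module of highest weight $\chi$. A
finitely generated monoid $\Gamma$ of dominant weights defines the
\emph{horospherical variety} of Vinberg and Popov \cite{VP},
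\[
H(\Gamma)=\Spec\bigoplus_{\chi\in\Gamma}H^0(M/B_M,\LL_\chi).
\]
For $\chi\neq0$, the variety $H(\Z_{\ge0}\chi)$ is the orbit closure of a highest
weight vector in the Weyl module, by projective normality \cite[Ch.~3]{BK}.

\section{The Cone Theorem}\label{conesec}

\subsection{}
Put $P'=P_{K'}$ and identify $P/P'$ with the flag variety $Lx_\nu$ of $L$. Its
Schubert varieties are $Y_\xi=\overline{B_Lx_\xi}$, $\xi\in W_I\nu$. Let
\[
\Xi=\{w\nu:\ w\in W_I,\ w^{-1}\mu\le\nu\}.
\]

\begin{theorem}\label{cone}
\begin{enumerate}
\item $\Xi$ is the set of $T$-fixed points of an $M$-stable Schubert variety
$Y=Y_\tau$.
\item Every $\xi\in\Xi$ equals $s_{\beta_\xi}\mu$ for a positive root
$\beta_\xi$, and $\pr\mu{\beta_\xi^\vee}>0$.
\item We have
\[
S\simeq C(Y,D),\qquad D=\tfrac1m\dv(\varphi_\tau|_Y),\qquad
m=\pr\mu{\beta_\tau^\vee}.
\]
There is an $M$-equivariant surjection $S\setminus\{x_\mu\}\to Y$ whose general
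fibre is one $\sigma$-orbit.
\end{enumerate}
\end{theorem}

The proof uses the first step of the usual Bott--Samelson construction; compare
the resolution of the quasi-minuscule Schubert variety in \cite{NP}.

\begin{proof}
(1) The variety $X_\nu$ is $P'$-stable. Consider the normal variety
\[
\widetilde X=P\times^{P'}X_\nu=\{(gP',x)\in P/P'\times X:\ g^{-1}x\in X_\nu\}
\]
and its projection $\pi$ to $X$. Since $\nu$ is least in $W_I\nu$, the Bruhat
decomposition shows that $\pi$ is birational. Being equivariant, it is an
isomorphism over $Px_\nu$. By \eqref{product}, $U'\times\pi^{-1}(S)$ is open in
$\widetilde X$, so $\widetilde S=\pi^{-1}(S)$ is normal and irreducible.

Write the reduced fibre $\pi^{-1}(x_\mu)$ as $\Delta=Y\times\{x_\mu\}$, and let
$\varpi:\widetilde S\to P/P'$ be the first projection. The cocharacter $\sigma$
acts trivially on $P/P'$ and contracts $S$ to $x_\mu$. So $(z,x)\in\widetilde S$
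implies $(z,x_\mu)\in\widetilde S$. Therefore $Y=\varpi(\widetilde S)$ is
irreducible. It is stable under $B_L$ and $M$, which fix $x_\mu$, so it is a
Schubert variety. Its fixed points are given by $\Xi$.

(2) Embed $X$ in $\PP(V)$, where $V=H^0(X,\LL)^*$, and lift $S$ to the hyperplane
$\varphi_\mu=1$ of $V$. Let $\phi$ be the projection of $S$ to the
$\sigma$-eigenspace of weight $\pr\nu\sigma$. The unipotent radical of $P$ raises
$\sigma$-weights. Hence for $x\in S\cap Px_\nu$ the vector $\phi(x)$ is nonzero
and spans the line $\varpi(\pi^{-1}x)\in Lx_\nu$.

Thus $\phi^{-1}(0)=\{x_\mu\}$. Since $\phi$ is homogeneous for the positive
grading of $\kk[S]$ given by $\sigma$, it is finite, and its image is the affine
cone over $Y$. It follows that $\dim S=\dim Y+1$, and that
$S\setminus\{x_\mu\}\to Y$ is surjective with one-dimensional fibres. The closure
of a component of the fibre over $x_\xi$ is a $T$-stable curve joining $x_\mu$ to
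$x_\xi$. This proves (2).

(3) The normal variety $\widetilde S$ is smooth at a general point of the divisor
$\Delta$, hence so is $\widetilde X$. The group $B_L$ acts on $\widetilde X$ and
preserves $\Delta$. So $\widetilde X$ and $\widetilde S$ are smooth at
$z=(x_\tau,x_\mu)$.

Let $Y^\circ=B_Lx_\tau$. The variety $\Omega=\varpi^{-1}(Y^\circ)$ is closed in
$Y^\circ\times S$, so it is affine, and a cocharacter of $T$ contracts it to the
smooth point $z$. Hence $\kk[\Omega]$ is a polynomial ring in $T$-eigenfunctions.
Its $\sigma$-grading is nonnegative, with degree zero part $\kk[Y^\circ]$.
Therefore $\kk[\Omega]=\kk[Y^\circ][h]$ for an eigenfunction $h$, and
$\Delta\cap\Omega=\{h=0\}$.

The function $\varphi_\tau\circ\phi$ vanishes on $\Omega$ exactly along $\Delta$.
After scaling it is therefore a power of $h$, and $h\in\kk[S]$ by normality. Now
$h$ restricts to a coordinate on the $T$-stable curve
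$\varpi^{-1}(x_\tau)\subset S$, so its weight is $\beta_\tau$. The weight of
$\varphi_\tau\circ\phi$ is $\mu-\tau=m\beta_\tau$. Hence
$\varphi_\tau\circ\phi=h^m$.

A homogeneous element of $\kk[S]=\kk[\widetilde S]$ has the form $uh^i$ with
$u\in\kk(Y)$ and $i\ge0$. Such a function is regular if and only if
$u^m(\varphi_\tau\circ\phi)^i$ is. Over the open subset of $Y$ where a linear form
$\varphi$ does not vanish, we have
$\varphi_\tau\circ\phi=(\varphi_\tau/\varphi)\cdot(\varphi\circ\phi)$, and
$\varphi\circ\phi$ is regular, and invertible off $\Delta$. Since
$\widetilde S\setminus\Delta$ maps onto the normal variety $Y$, regularity is
equivalent to $m\dv u+i\dv\varphi_\tau\ge0$. This proves (3).
\end{proof}

\subsection{}
Write $\tau=w\nu$ with $w\in W_I$, and let $c$ be the shortest element of
$W_KwW_{K'}$. Then $Y=M\cdot Y_{c\nu}$. We put $\beta=\beta_{c\nu}$, so that
$c\nu=\mu-m\beta$. It remains to find $c$.

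\section{The Dihedral Lemma}\label{dihsec}

\subsection{Admissible pairs}\label{adm}
Let $t\ge0$ with $t^2\in\Z$. Define $[0]=0$, $[1]=1$ and $[j+1]=t[j]-[j-1]$. If
$j\ge1$ and $[1],\dots,[j+2]$ are positive, we call
\[
(p,q)=([j],[j+2])
\]
an \emph{admissible pair}, with \emph{ratio} $\rho=[j+1]$. Divisibility and
congruences are understood in the ring of algebraic integers. The numbers
$p^2,q^2,\rho^2$ are positive integers, and
\begin{equation}\label{identities}
\rho^2=pq+1\ge2,\qquad p+q=t\rho,\qquad p^2\equiv1\pmod\rho .
\end{equation}
The admissible pairs with $t<2$ are $(1,1)$, for $t=\sqrt2$, and $(1,2)$,
$(\sqrt3,\sqrt3)$, $(2,1)$, for $t=\sqrt3$. For $t\ge2$ we have
$[j+1]\ge[j]+1$. It follows that $p=1$ forces $q=t^2-1$, that $p=2$ forces
$q\in\{1,4\}$, and that the pairs with $\rho^2\in\{2,3,4,9\}$ are
\begin{equation}\label{small}
\begin{array}{c|c|c|c}
\rho^2=2&\rho^2=3&\rho^2=4&\rho^2=9\\ \hline
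(1,1)&(1,2),\ (2,1)&(1,3),\ (\sqrt3,\sqrt3)&(1,8),\ (2,4).
\end{array}
\end{equation}

\subsection{}
Choose a dominant real coweight $\Lambda^*$ with the same stabilizer as $\Lambda$,
and put $(w\Lambda)^*=w\Lambda^*$. If $G$ is symmetrizable we take the image of
$\Lambda$ under a standard invariant form. For every root $\al$ the numbers
$\pr\xi{\al^\vee}$ and $\pr\al{\xi^*}$ have the same sign. For $\xi\in\Xi$ put
\begin{equation}\label{g}
g(\xi)=\pr\mu{\beta_\xi^\vee}\pr{\beta_\xi}{\mu^*}
=\pr{\mu-\xi}{\mu^*}=\pr\mu{\mu^*-\xi^*}>0 .
\end{equation}
We scale $\Lambda^*$ so that $g(\nu)=1$. The function $g$ is affine in $\xi$. The
next lemma shows that along a $T$-stable curve of $Y$ it is either constant or at
least doubles. The classification comes from comparing these two facts.

\begin{lemma}[Dihedral Lemma]\label{dihedral}
Let $a\in\Phi_I^+$ and $\xi,s_a\xi\in\Xi$, with $\pr\mu{a^\vee}>0$ and
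$\pr\xi{a^\vee}>0$. There is an admissible pair $(p,q)$, of ratio $\rho$, with
\[
\pr\mu{a^\vee}\pr a{\mu^*}=p^2g(\xi),\quad
\pr\xi{a^\vee}\pr a{\xi^*}=q^2g(\xi),\quad
g(s_a\xi)=\rho^2g(\xi).
\]
Moreover $t^2=\pr a{b^\vee}\pr b{a^\vee}$ for a root $b\ne\pm a$.
\end{lemma}

\begin{proof}
The roots $a$, $\beta_\xi$, $\beta_{s_a\xi}$ span a plane. The group $W'$
generated by their reflections has a canonical system of simple roots, with
nonpositive mutual pairings \cite{Dy}, \cite[\S5.7]{MP}. In a plane there can be
only two of them, so $W'$ is dihedral. Since $\sigma$ is nonnegative on positive
roots, zero on $a$ and positive on $\beta_\xi$, one simple root is $a$, and the
other one, $b$, has $\pr b\sigma>0$.

The reflection $s_{\beta_\xi}s_as_{\beta_{s_a\xi}}$ of $W'$ fixes $\mu$. Hence the
orbit $W'\mu$ is a chain $\mu^0<\mu^1<\cdots$ whose steps are made alternately by
$s_a$ and $s_b$. Write $\mu=\mu^{j-1}$ and $\xi=\mu^l$. Both are raised by $s_a$,
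so $l\ge j+1$ and $l\equiv j+1\pmod 2$. Every step made by $s_b$ lowers the value
on $\sigma$. So $\mu^{j+1}\in W_I\nu$ by \eqref{minimal}, and then $l=j+1$ by
\eqref{level}.

Rescale $a,b$ by positive numbers, and their coroots inversely, so that
$\pr a{b^\vee}=\pr b{a^\vee}=-t$. As $\mu^0$ is fixed by $s_a$ or $s_b$, there is
$\epsilon>0$ such that $\mu^{i-1}-\mu^i$ is $\epsilon[i]$ times $a$ or $b$. The
same holds for the coweights $(\mu^i)^*$ and the coroots, with some
$\epsilon^*>0$. Thus $[1],\dots,[j+2]$ are positive, and
\begin{gather*}
\pr\mu{a^\vee}=\epsilon[j],\quad \pr a{\mu^*}=\epsilon^*[j],\quad
\pr\xi{a^\vee}=\epsilon[j+2],\quad \pr a{\xi^*}=\epsilon^*[j+2],\\
g(\xi)=\epsilon\pr{[j]a+[j+1]b}{\mu^*}
=\epsilon\epsilon^*([j]^2-[j+1][j-1])=\epsilon\epsilon^* .
\end{gather*}
Finally $g(s_a\xi)=g(\xi)+\pr\xi{a^\vee}\pr a{\mu^*}=(1+pq)g(\xi)$.
\end{proof}

\begin{proposition}\label{path}
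We have $c=s_n\cdots s_2s_1$, where $n\ge0$ and $1,2,\dots,n$ are distinct
consecutive vertices of a path in the Dynkin diagram of $I$.
\end{proposition}

\begin{proof}
Put $\xi=c\nu$, and let $a$ be a positive root with $c^{-1}a<0$. Since $c$ is
shortest in its double coset, $\pr\xi{a^\vee}<0<\pr\mu{a^\vee}$. The Dihedral
Lemma, applied to $s_a\xi$, gives
\[
-\pr\xi{a^\vee}\pr a{\mu^*}=g(\xi)-g(s_a\xi)\ge g(\xi)/2 .
\]
Let $a'$ be another such root, and suppose $\pr{a'}{a^\vee}\le0$. Then
$\pr{s_{a'}\xi}{a^\vee}\le\pr\xi{a^\vee}<0$. So $s_as_{a'}\xi\in\Xi$ and
$g(s_as_{a'}\xi)\le0$, contrary to \eqref{g}.

Thus any two of these roots form an acute angle. In a reduced word for $c$,
consecutive letters are therefore adjacent in the diagram. A factor $ss's$
gives two such roots at the angle $2\pi/k$, where $k$ is the order of $ss'$, so
$k=6$. A factor $ss'ss'$ would then give a right angle. The diagram of $I$ is a
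forest, so either $c$ is as stated, or $c=s_1s_2s_1$ in a component of type $G_2$.

In the latter case apply the Dihedral Lemma with $a=\al_1$ to $\nu$ and to
$s_2s_1\nu$. We get pairs $(p,q)$ and $(p',q')$ with $p^2=p'^2g(s_2s_1\nu)$. Also
$g(s_2s_1\nu)$ is an integer multiple of $g(s_1\nu)=\rho^2$, where $\rho$ is the
ratio of $(p,q)$. So $\rho$ divides $p$, contrary to \eqref{identities}.
\end{proof}

\section{Minimal degenerations of weights}\label{listsec}

\subsection{Coordinates along the path}
Suppose $n\ge1$ and let $I_0=\{1,\dots,n\}$. Choose positive multiples
$\hat\al_i$, $\hat\al_i^\vee$ of the simple roots and coroots, $i\in I_0$, such
that the matrix $\pr{\hat\al_i}{\hat\al_j^\vee}$ is symmetric with diagonal
entries $2$. Put $e_i=-\pr{\hat\al_i}{\hat\al_{i+1}^\vee}\in\{1,\sqrt2,\sqrt3\}$.
At most one $e_i$ exceeds $1$, and $\sqrt3$ occurs only for $n=2$. Put
$\mu_i=\pr\mu{\hat\al_i^\vee}$ and $\mu_i^*=\pr{\hat\al_i}{\mu^*}$, and define
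$\nu_i,\nu_i^*$ in the same way. These numbers are nonnegative, and
$\nu_1,\mu_n>0$ by the choice of $c$.

For $i\le l$ the weight $s_l\cdots s_i\nu$ lies in $\Xi$, and
\[
g(s_l\cdots s_i\nu)=1+\sum_{i\le i'\le l'\le l}
\nu_{i'}\,e_{i'}\cdots e_{l'-1}\,\mu^*_{l'} .
\]
By \eqref{g} the same formula holds with the star moved from $\mu$ to $\nu$. By
induction on $l-i$ we get $\nu_i\mu_l^*=\nu_i^*\mu_l$ for $i\le l$. Taking $i=1$
and then $l=n$, we find $\kappa>0$ with $\mu_i^*=\kappa\mu_i$ and
$\nu_i^*=\kappa\nu_i$ for all $i$. A common rescaling of the $\hat\al_i$ makes
$\kappa=1$, and we assume this from now on.

The form $((v,v^*),(w,w^*))\mapsto\pr v{w^*}$ is now symmetric on the span of the
pairs $(\mu,\mu^*)$, $(\nu,\nu^*)$, $(\hat\al_i,\hat\al_i^\vee)$. So it descends
to a symmetric form $(\ ,\ )$ on the span $V_0$ of $\mu$, $\nu$ and $\Phi_{I_0}$.
For symmetrizable $G$ this is the restriction of the invariant form.

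Let $\Xi_0=\Xi\cap W_{I_0}\nu$. The roots in $\Phi_{I_0}$ and the roots
$\beta_\xi$, $\xi\in\Xi_0$, have positive square and act on $V_0$ by orthogonal
reflections. For $\beta_\xi$ this holds because $(\mu-\xi,\mu^*-\xi^*)$ lies in
the span above. A hat denotes the positive multiple of square $2$. Thus
\[
\hat\beta_\xi=(\mu-\xi)/r(\xi),\qquad\text{where } r(\xi)=\sqrt{g(\xi)} .
\]
For any two of these roots,
$(\hat\al,\hat\al')^2=\pr\al{\al'^\vee}\pr{\al'}{\al^\vee}$ is an integer.

\begin{theorem}\label{list}
The coordinates of $\mu$ and $\nu$ along the path are given by one of the
following rows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
&\text{path}&(\mu_1,\dots,\mu_n)&(\nu_1,\dots,\nu_n)\\ \hline
\mathrm I&n=0&&\\
\mathrm{II}&n\ge1,\ \text{all }e_i=1&(0,\dots,0,p)&(q,0,\dots,0)\\
\mathrm{III}&e_{k-1}=e>1&(0,\dots,0,1)&\nu_1=eN,\ \nu_k=e^2-1,\ \text{others }0\\
\mathrm{IV}&n=2,\ e_1=\sqrt3&(0,2)&(\sqrt3,1)\\
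\mathrm V&n=2,\ e_1=\sqrt3&(0,1)&(\sqrt3,0)\\
\mathrm{VI}&n=2,\ e_1=\sqrt3&(1,\sqrt3)&(2,\sqrt3)\\
\mathrm{VII}&n=2,\ e_1=1&(1,2)&(3,1)
\end{array}
\]
Here $(p,q)$ is admissible, $2\le k\le n$, and $N$ is a positive integer.
\end{theorem}

\subsection{Two lemmas}
Until the end of this section roots are normalized to have square $2$, and we
omit the hats. For $\xi\in\Xi_0$ and $a\in\Phi_{I_0}^+$ as in the Dihedral Lemma,
that lemma says that
\begin{equation}\label{edge}
(p,q)=\frac1{r(\xi)}\bigl((\mu,a),(\xi,a)\bigr)
\text{ is admissible, with ratio }\frac{r(s_a\xi)}{r(\xi)} .
\end{equation}
We have $(\beta_\xi,a)=p-q$ and $\rho\beta_{s_a\xi}=\beta_\xi+qa$. Hence
\begin{equation}\label{angle}
(\beta_\xi,\beta_{s_a\xi})=2\rho-tq .
\end{equation}
This is at most $-2$ if $t\ge2$, and equals $-2$ if $t=2$.

\begin{lemma}\label{tits}
Let $\al,\al'$ be positive roots among those above, with $(\al,\al')\le-2$, and
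let $\eta\in W_{I_0}\mu$. Then either $(\eta,\al+\al')>0$ or
$(\eta,\al)=(\eta,\al')=0$.
\end{lemma}

\begin{proof}
Choose $w\in\langle s_\al,s_{\al'}\rangle$ with $w\eta$ minimal in the order of
$W\Lambda$. Then $w\eta$ pairs nonnegatively with $\al$ and $\al'$. Since
$\al+\al'$ pairs nonpositively with both, $w(\al+\al')$ is a combination of
$\al,\al'$ with positive coefficients. So $(\eta,\al+\al')\ge0$, and equality
forces $w\eta$, hence $\eta$, to be orthogonal to $\al$ and $\al'$.
\end{proof}

\begin{lemma}\label{two}
Let $\xi\in\Xi_0$ with $r(\xi)=1$, and let $a_1,a_2\in\Phi_{I_0}^+$ with
$e=-(a_1,a_2)>0$. Put $p_i=(\mu,a_i)$ and $q_i=(\xi,a_i)$. Suppose that
$q_1,p_2>0$, $q_2\ge0$ and $s_{a_2}s_{a_1}\xi\in\Xi$. Then $e$, $(p_1,p_2)$,
$(q_1,q_2)$ are the entries of one of the rows II--VII with $n=2$.
\end{lemma}

\begin{proof}
The weights $s_{a_i}\xi$ lie below $s_{a_2}s_{a_1}\xi$, so they are in $\Xi_0$. Put
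$r_i=r(s_{a_i}\xi)=\sqrt{1+p_iq_i}$. Apply \eqref{edge} to $(\xi,a_1)$,
$(\xi,a_2)$, $(s_{a_1}\xi,a_2)$ and $(s_{a_2}\xi,s_{a_2}a_1)$. We find that each
of the pairs
\[
\Pi_1=(p_1,q_1),\quad\Pi_2=(p_2,q_2),\quad
\Pi_3=\frac{(p_2,\ q_2+eq_1)}{r_1},\quad
\Pi_4=\frac{(p_1+ep_2,\ q_1)}{r_2}
\]
is admissible unless it has a zero entry.

\emph{Case $p_1=q_2=0$.} The pairs $\Pi_3=(p_2,eq_1)$ and $\Pi_4=(ep_2,q_1)$ have
the same ratio $\rho$, which divides $e^2-1$ by \eqref{identities}. If $e=1$ we
have row II. Otherwise $e=\sqrt3$ and $\rho^2\in\{2,4\}$, and \eqref{small} gives
row V.

\emph{Case $p_1=0<q_2$.} By $\Pi_4$ the number $r_2$ divides $ep_2$, and by
$\Pi_2$ the number $p_2$ is invertible modulo $r_2$. Hence $r_2=e>1$. By
\eqref{small} there are two possibilities. If $\Pi_2=(1,e^2-1)$, then
$\Pi_4=(1,q_1/e)$, so $q_1/e$ is an integer; this is row III. If $\Pi_2=(2,1)$ and
$e=\sqrt3$, then $\Pi_3=(2,1+\sqrt3q_1)$ must be $(2,4)$; this is row IV.

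\emph{Case $p_1>0$.} By $\Pi_3$ we have $p_2\ge r_1>1$. For any $\eta\in\Xi_0$,
\[
(s_{a_2}\mu,\ \mu-s_{a_2}\eta)=g(\eta)-p_2^2 .
\]
This is negative for $\eta=\xi$ and nonpositive for $\eta=s_{a_1}\xi$. By
\eqref{angle} and Lemma~\ref{tits}, the pair $\Pi_4=(p,q)$ must have $t<2$.

In particular $p\le2$. Since $pr_2=p_1+ep_2>2$, we get $r_2>1$. So $\Pi_2$ is
admissible, and $q_1=qr_2>q$. Modulo $r_1$ we have $p_2\equiv0$, whence
$r_2^2\equiv1$ and $p_1\equiv pr_2$. By \eqref{identities}, $r_1$ divides
$p_1+q_1$ and $p_1q_1+1$. Therefore it divides $p+q$ and $pq+1$. So
$r_1^2\in\{2,4\}$ if $p=q$, and $r_1^2\in\{3,9\}$ otherwise.

Now \eqref{small} lists the candidates for $\Pi_1$. Each determines
$r_2=q_1/q>1$ and $ep_2=pr_2-p_1>0$. Those meeting these inequalities are
\[
\begin{array}{c|cccccc}
\Pi_4&(1,1)&(\sqrt3,\sqrt3)&(1,2)&(2,1)&(2,1)&(2,1)\\
\Pi_1&(1,3)&(1,3)&(1,8)&(1,2)&(2,4)&(1,8)\\ \hline
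r_2&3&\sqrt3&4&2&4&8\\
ep_2&2&2&3&3&6&15
\end{array}
\]
and $q_2=(r_2^2-1)/p_2$. In the first three columns $p_2\ge r_1$ forces $e=1$, and
$\Pi_3$ is $(1,\frac72)$, $(1,2)$, $(1,\frac{13}3)$ respectively. Only the second
is admissible, and it is row VII. In the fourth column $\Pi_2$ has ratio $2$, so
$p_2=e=\sqrt3$; this is row VI. In the last two columns $q_2$ is $5e/2$ or
$21e/5$, whose square is not an integer.
\end{proof}

\subsection{The proof of Theorem \ref{list}}
For $n=1$ use \eqref{edge}, and for $n=2$ use Lemma~\ref{two}. Let $n\ge3$.

Suppose that $l<l'$, that $\mu_{l'}>0$, and that $\mu_i=0$ for all $i<l'$ other
than $l$. Put
\[
w=s_{l+1}\cdots s_{l'-1}\in W_K,\quad \xi=s_{l-1}\cdots s_1\nu,\quad
a_1=\al_l,\quad a_2=w\al_{l'} .
\]
Then $r(\xi)=1$ and $s_{a_2}s_{a_1}\xi=ws_{l'}\cdots s_1\nu\in\Xi$. So
Lemma~\ref{two} applies, with
\begin{equation}\label{data}
e=e_l\cdots e_{l'-1},\quad p_1=\mu_l,\quad p_2=\mu_{l'},\quad
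q_2=\sum_{l<i\le l'}e_i\cdots e_{l'-1}\,\nu_i .
\end{equation}
As $e\ne\sqrt3$, its outcome is row II, III or VII.

Assume first that $\mu_i=0$ for all $i<n$, and take $l'=n$. For every $l<n$ we get
$q_2=0$ if $e=1$, while $q_2=\mu_n=1$ and $q_1\in\sqrt2\,\Z$ if $e=\sqrt2$. If all
$e_i=1$, the choice $l=1$ gives row II. If $e_{k-1}=\sqrt2$, the choices $l=k$
(when $k<n$), $l=k-1$ and $l=1$ give row III.

Otherwise let $l<l'$ be the first two indices at which $\mu_i>0$. We derive a
contradiction. The outcome must be row VII, so
\[
e_l=\dots=e_{l'-1}=1,\quad \mu_l=1,\quad\mu_{l'}=2,\quad(\xi,\al_l)=3,\quad
\nu_{l+1}+\dots+\nu_{l'}=1 .
\]
Then $(\beta_\xi,\al_l)=-2$. Lemma~\ref{tits} applies to
$\delta=\beta_\xi+\al_l$, and $(\mu,\delta)=2$.

If $l'>l+1$, then $(\delta,\al_{l'})=2-\nu_{l'}\ge1$. So
$(s_{l'}\mu,\delta)\le0$ while $(s_{l'}\mu,\al_l)=1$, which is impossible. Hence
$l'=l+1$.

Suppose $l>1$, and put $z=-(\xi,\al_{l-1})>0$. Then $\nu_l+e_{l-1}z=3$. We have
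$r(s_{l+1}\xi)=\sqrt3$ and $r(s_{l+1}s_l\xi)=2\sqrt3$. Pairing the two
corresponding roots with $\al_{l-1}$, we see that $z/\sqrt3$ and
$(3e_{l-1}-z)/(2\sqrt3)$ have integral squares. So $z\ge\sqrt3$, and
\[
0\le3e_{l-1}-z\le3\sqrt2-\sqrt3<2\sqrt3 .
\]
This forces $z=3e_{l-1}$, hence $e_{l-1}=1$ and $z=3$. The root
$\theta=\al_{l-1}+\al_l+\al_{l+1}$ now has $(\mu,\theta)=3$ and
$(\delta,\theta)=2$. So $(s_\theta\mu,\delta)<0$, which is again impossible.

Thus $l=1$, $l'=2$, $\mu_2=2$ and $\nu_2=1$. Since $\nu_2>0$ and
$s_n\cdots s_2\nu\in\Xi$, the construction \eqref{data} also applies to the path
$2,\dots,n$. The first index with $\mu_i>0$ on this path is $2$, and there is a
second one because $n\ge3$. Row VII now gives $\mu_2=1$, a contradiction. \qed

\section{The proof of Theorem A}\label{Asec}

Let $U_M^-$ be the unipotent radical of the Borel subgroup of $M$ opposite to
$B_M$. The weight $\mu$ is a character of $M$. Since $c\nu=\mu-m\beta$, the weight
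$-\beta$ is dominant for $M$.

\subsection{Row I}
Here $Y=Mx_\nu$, and the pullback of $D$ to $M/B_M$ is an integral divisor of
$\LL_{-\beta}$. Hence $S\simeq H(\Z_{\ge0}(-\beta))$, which is case (1) of
Theorem~A.

\subsection{Row II}
Put $\theta=\al_1+\dots+\al_n$ and $b=\pr\nu{\theta^\vee}$, so that
$c\nu=\nu-b\theta$. We claim that $S\simeq H(\Gamma)$, where
\begin{equation}\label{monoid}
\Gamma=\{-i\beta+j\theta:\ i,j\in\Z,\ 0\le j\le ib/m\}.
\end{equation}

The variety $Y_{c\nu}=L_{I_0}x_\nu$ is a projective space $\PP^n$, in which $x_\nu$
and $x_{c\nu}$ are the first and last coordinate points. Let $R\supset B_M$ be the
parabolic subgroup of $M$ with simple roots $\al_1,\dots,\al_{n-1}$. It acts on
$\PP^n$ through the block diagonal group $GL_n\times GL_1$. In particular the
unipotent radical of $B_M$ fixes pointwise the line $\ell$ through $x_\nu$ and
$x_{c\nu}$. The map $R\times^{B_M}\ell\to\PP^n$ is a flag bundle followed by the
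blow-up of a point. So the composite
\[
\psi:\ M\times^{B_M}\ell\longrightarrow M\times^R\PP^n\longrightarrow Y
\]
satisfies $\psi_*\OO=\OO$.

The space of sections of $\psi^*\LL$ is
$\bigoplus_{j=0}^bH^0(M/B_M,\LL_{c\nu+j\theta})$. The summands have distinct
central characters, so $\psi^*\varphi_\tau$ is an extremal vector of the summand
$j=0$. Therefore
\[
\psi^*D=D_0+\tfrac bm\,(M\times^{B_M}x_\nu),
\]
where $D_0$ is the pullback of an integral divisor of $\LL_{-\beta}$. The direct
image of $\OO(\lfloor i\psi^*D\rfloor)$ on $M/B_M$ is
$\bigoplus_{0\le j\le ib/m}\LL_{-i\beta+j\theta}$, compatibly with multiplication.
The claim follows from \S\ref{cones}.

\subsection{Sphericity}
It is enough to find a $T$-orbit closure $Z\subset Y$ of dimension at most $2$
such that $U_M^-Z$ is dense in $Y$. Indeed, Theorem~\ref{cone}(3) then shows that
$TU_M^-$ has a dense orbit in $S$, in which the $U_M^-$-orbits have codimension at
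most $3$.

Since $Y_{c\nu}$ is $B_M$-stable, $U_M^-Y_{c\nu}$ is dense in $Y$. If $n\le2$ we
take $Z=Y_{c\nu}$, and in row II we take $Z=\ell$.

In row III let $H_1,H_2$ be the semisimple subgroups of type $A$ with vertices
$1,\dots,k-1$ and $k,\dots,n$. Let $\theta_1,\theta_2$ be their highest roots, and
$U_1^-,U_2^-\subset U_M^-$ the negative unipotent subgroups with vertices
$1,\dots,k-2$ and $k,\dots,n-1$. The projective space $H_1x_\nu$ is stable under
the maximal parabolic subgroup $R_2$ of $H_2$ at the vertex $k$, and
$Y_{c\nu}=H_2H_1x_\nu$. As in row II, $U_1^-U_{-\theta_1}x_\nu$ is dense in
$H_1x_\nu$, and $U_2^-U_{-\theta_2}$ has dense image in the projective space
$H_2/R_2$. Since $U_1^-$ commutes with $H_2$, we can take
$Z=\overline{U_{-\theta_2}U_{-\theta_1}x_\nu}$.

\subsection{Finite and symmetric types}\label{types}
Apply \eqref{edge} to $\xi=s_{n-1}\cdots s_1\nu$ and $a=\al_n$. In rows III, IV, V,
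VI we get the pairs $(1,e^2(N+1)-1)$, $(2,4)$, $(1,3)$, $(1,3)$. In row VII,
$\xi=\nu$ and $a=\al_1$ give $(1,3)$. All these have $t\ge2$, which is impossible
in finite type.

If the Cartan matrix is symmetric, all $e_i$ and all parameters $t$ are integers.
This excludes rows III--VI. It also excludes row VII, where
$(\mu_2,\nu_2)=(2,1)$ has $t=\sqrt3$. Theorem~A is proved. \qed

\section{The quasi-minimal singularities}\label{Bsec}

In this section $G$ is of affine type. The invariant form is positive
semidefinite on the span of the roots. So $t\le2$, and an isotropic vector in this
span is orthogonal to all roots.

\subsection{Kleinian singularities}
We first note how these arise from row II. If $t=2$, then
$\hat\beta+\hat\beta_\nu$ is isotropic by \eqref{angle}. Both summands are
antidominant for $M$, so both are orthogonal to $\Phi_K$, and $S$ is the toric
surface $\Spec\kk[\Gamma]$. If $\beta$ and $\theta$ have the same length, then
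$b/m=(p+2)/(p+1)$, and $S$ is the Kleinian singularity $xy=z^{p+2}$. This covers
all of row II when the affine Cartan matrix is symmetric.

\subsection{Reduction to the path}
In rows IV--VII there are two roots whose Cartan integers have product $3$. So $G$
is of type $G_2^{(1)}$ or $D_4^{(3)}$, and $I=I_0$.

In row III the pair found in \S\ref{types} has $t^2=e^2(N+1)$. Hence $e=\sqrt2$,
$N=1$ and $t=2$. Put $\xi=s_{n-1}\cdots s_1\nu$. By \eqref{angle} the vector
$\hat\beta_\xi+\hat\beta$ is isotropic, so
\[
2(\xi,\hat\al_i)+(c\nu,\hat\al_i)=0\qquad(i\in K).
\]
If $k<n$, the two pairings are $-3$ and $0$ for $i=n-1$. Hence $k=n$. For
$i\in K\setminus I_0$ both pairings are nonnegative, so they vanish, and $\al_i$
is orthogonal to $\nu$ and to the path. Such vertices do not affect $(Y,D)$. So in
every case we may assume $I=I_0$.

Put $d=-\pr{\al_n}{\al_{n-1}^\vee}$, $d'=-\pr{\al_{n-1}}{\al_n^\vee}$,
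$e=e_{n-1}$ and $E=dd'=e^2$.

\subsection{Rows III, IV, V}
Here $K=\{1,\dots,n-1\}$. In row V we replace $Y$ by the Schubert variety of
$s_1s_2s_1$ in $L/B_L$, which maps birationally onto it, and $D$ by its pullback.
This does not change the cone.

\begin{lemma}\label{cox}
The Cox ring of $Y$ is
\[
\mathcal R=\kk[x_1,\dots,x_n,y_1,\dots,y_n,u,v]\big/
\bigl(\textstyle\sum x_iy_i-u^{d'}v\bigr),
\]
where $x_i,y_i,u,v$ have degrees $(1,0)$, $(0,1)$, $(d,0)$, $(1-E,1)$. The Schubert
divisors are $\{x_1=0\}$ and $\{v=0\}$. The line bundles of the fundamental weights
$\omega_1,\omega_n$ have degrees $(0,1)$, $(d,0)$.
\end{lemma}

\begin{proof}
Let $\ell$ be the Schubert curve of $L/(L\cap P_K)$. Then $Y$ is the preimage of
$M\ell$ under a $\PP^{n-1}$-bundle. Let $F$ be the preimage of $\ell$. By a
computation in the $SL_2$ of $\al_n$, it is glued from two copies of
$\A^1\times\PP^{n-1}$ by
\begin{equation}\label{glue}
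(z,[y_1:\dots:y_n])\longmapsto(z^{-1},[y_1:\dots:y_{n-1}:z^{d'}y_n]).
\end{equation}
The first chart is $U_{-\al_n}\times\PP^{n-1}$. The group $SL_n$ acts through $M$.
The stabilizer $R\subset SL_n$ of the hyperplane $y_n=0$ normalizes
$U_{-\al_n}$. So it acts diagonally on the first chart, scaling $z$ by the
character $d\omega_{n-1}$.

Let $Y'$ be the quotient by $\Gm^2$ of the open set $(x,u)\ne0$, $(y,v)\ne0$ of
$\Spec\mathcal R$. It is a normal projective variety. Let $SL_n$ act on $y$ by the
standard representation and on $x$ by its dual. The subvariety
$x_1=\dots=x_{n-1}=0$ of $Y'$ has the chart $u=1$, with coordinates $(x_n^d,[y])$,
and the chart $x_n=1$, with coordinates $(u,[y_1:\dots:y_{n-1}:v])$. They are glued
by \eqref{glue}, so this subvariety is $R$-equivariantly isomorphic to $F$.

Hence $SL_n\times^RF$ maps birationally onto both $Y$ and $Y'$. Both maps contract
exactly the curves lying in the sets $SL_n/R\times\{y\}$ over $z=0$. For $Y'$ this
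is visible in coordinates. For $Y$ the map is a base change of
$SL_n\times^R\ell\to M\ell$. The latter is birational by the Bruhat decomposition
and contracts the section $z=0$; as its source has Picard number $2$, it contracts
nothing else. By normality, $Y\simeq Y'$.

The ring $\mathcal R$ is normal. The removed locus and the locus with nontrivial
stabilizers have codimension at least $n\ge2$. So the graded pieces of $\mathcal R$
are the spaces of sections of the corresponding divisor classes. The divisor
$\{x_1=0\}$ is the preimage of the boundary of $M\ell$, and $\{v=0\}$ is the
$M$-saturation of the Schubert variety $\{y_n=0\}\subset F$. Both are Schubert
divisors, and their complement is an affine space. So there are no others, and they
form a basis of the class group. The degrees of the two line bundles are found by
restricting them to the two Schubert curves.
\end{proof}

Put $a=\pr\nu{\al_1^\vee}$ and $b=\pr\nu{\al_n^\vee}$. The section $\varphi_\tau$
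has degree $(db,a)$ and vanishes only on Schubert divisors. So
$\varphi_\tau=x_1^hv^a$, where
\[
h=db+(E-1)a=\pr{c\nu}{\al_{n-1}^\vee}=mf,\qquad f=-\pr\beta{\al_{n-1}^\vee}.
\]
In rows III, IV, V respectively we have
\[
(c\nu,\hat\al_{n-1})=2\sqrt2,\ 3\sqrt3,\ 2\sqrt3;\qquad
\nu_1=\sqrt2,\ \sqrt3,\ \sqrt3;\qquad r(c\nu)=2,\ 3,\ 2 .
\]
Hence $h/a=2,3,2$, and $(\hat\beta,\hat\al_{n-1})=-e$. The latter gives
$f\in\{1,E\}$. In rows IV and V there are only two root lengths, so $\beta$ has
the length of $\al_2$, and $f=d$. We obtain
\[
D=f\{x_1=0\}+\tfrac fE\{v=0\}\ \text{ in rows III, IV},\quad
D=f\{x_1=0\}+\tfrac f2\{v=0\}\ \text{ in row V}.
\]
If we adjoin to $\mathcal R$ a root $w$ of $v$ that clears the denominator, the ring
of $C(Y,D)$ is the sum of the components whose degree is a multiple of the class of
$D$.

In rows III and IV put $v=w^{E/f}$. The grading group has the basis
$\deg x_1,\deg w$, and the class of $D$ is the primitive vector $\deg(x_1^fw)$. So
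we take the invariants of the $\Gm$ that acts on $x_i,y_i,u,w$ with weights
$1,-1,d,-f$. Thus
\[
S\simeq Z_n(E;d,f).
\]
This variety is symmetric in $d$ and $f$.

In row V put $v=w^2$. The components whose degree is a multiple of $\deg(x_1w)$
form the ring generated by $x_i'=x_iw$, $y_i$ and $z=uw^d$. These have degrees
$1,2,d$, and the only relation is $x_1'y_1+x_2'y_2=z^{d'}$. We must keep the degrees
divisible by $f=d$. For $d=3$ we get $\A^4/\boldsymbol\mu_3$, and for $d=1$ the
hypersurface $x_1'y_1+x_2'y_2=z^3$.

\subsection{Rows VI, VII}
Here $M=T$. By the gluing \eqref{glue}, $Y=Y_{s_2s_1\nu}$ is the Hirzebruch surface
of index $d'$. Its Cox ring is $\kk[x,u,v,y]$, with degrees $(1,0)$, $(1,0)$,
$(-d',1)$, $(0,1)$. Its Schubert divisors are $Y_{s_1\nu}=\{x=0\}$ and
$Y_{s_2\nu}=\{v=0\}$. Since $r(c\nu)=2\sqrt3$, Chevalley's formula gives their
coefficients in $D$ as
\[
\frac{\nu_2+e\nu_1}{2\sqrt3}\cdot\frac{|\beta|}{|\al_2|}
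\qquad\text{and}\qquad
\frac{\nu_1}{2\sqrt3}\cdot\frac{|\beta|}{|\al_1|}.
\]
The product $(\hat\beta,\hat\al_2)$ is $2$ in row VI and $\sqrt3$ in row VII. So
$|\beta|/|\al_2|$ is $1$ in row VI and $3^{\pm1/2}$ in row VII. Adjoin roots
$x',v'$ of $x,v$, of orders equal to the denominators. The class of $D$ is then
primitive, and $S$ is the quotient of $\A^4$ by $\Gm$ with the following weights.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c}
&\text{coefficients of }D&\text{weights of }x',u,v',y\\ \hline
\mathrm{VI},\ d'=1&3/2,\ 1&1,\ 2,\ -3,\ -1\\
\mathrm{VI},\ d'=3&3/2,\ 1/3&1,\ 2,\ -3,\ -3\\
\mathrm{VII},\ \beta\text{ short}&2/3,\ 1/2&1,\ 3,\ -2,\ -1\\
\mathrm{VII},\ \beta\text{ long}&2,\ 3/2&3,\ 3,\ -2,\ -1
\end{array}
\]
Up to sign and order these are the two threefolds of Theorem~B.

\subsection{Existence}
It remains to realize every variety in the list.

Take an affine diagram with vertices $0,\dots,n$ in a chain and with double edges
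at both ends. Let $I=\{1,\dots,n\}$, $\mu=\Lambda=\omega_n$ and
$\nu=s_0s_1\cdots s_n\Lambda$. Every weight below $\nu$ lies in $W_I\mu$, so
$\nu\leadsto\mu$. The definition of $\Xi$ gives $c=s_n\cdots s_1$ and
$\beta=c\al_0$. This is row III, and the orientations of the two double edges give
all values of $(d,f)$.

For an affine Grassmannian of type $C_n$ or $G_2$, the weight attached to a dominant
coweight $\lambda$ has the coordinate $\pr{\al_i}\lambda$ at a long simple root and
$e\pr{\al_i}\lambda$ at a short one. The pairs that define $ac_n$, $ag_2$, $cg_2$ in
\cite{MOV} thus have the coordinates of rows III, IV, V. Their slices have dimensions
$2n,4,4$, which excludes a shorter path. This gives the three identifications in
Theorem~B. Minimal degenerations and their normalized coordinates are the same in
types $G_2^{(1)}$ and $D_4^{(3)}$, since these have the same Weyl group and
normalized roots. So rows IV and V also occur with $d=1$.

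Finally, in either of these two types, join the vertex $2$ to $0$ by the simple edge
and to $1$ by the triple edge. Let $I=\{1,2\}$, $\Lambda=\omega_1$ and
\[
\mu=s_0s_2s_1s_2s_1\Lambda,\qquad \nu=s_0s_2s_1s_2s_1s_0s_2s_1\Lambda .
\]
Then $\mu<\nu$, and $X_\mu,X_\nu$ have dimensions $5$ and $8$. Scale the form so that
$(\Lambda,\hat\al_1)=1$. The elements of $W\Lambda$ have coordinates $(i,\sqrt3j)$,
with $i,j\in\Z$ and $3\nmid i$. Their value on $\sigma$ is a decreasing function of
$i^2+3ij+3j^2$. For $\mu$ and $\nu$ we have $(i,j)=(1,1)$ and $(2,1)$, with values
$7$ and $13$, and no pair with $i,j\ge0$ and $3\nmid i$ has a value in between. So
$\nu\leadsto\mu$ by \eqref{level}. Here $K=K'=\emptyset$ and $\dim S=3$, so this is
row VI. It has $d'=1$ in type $G_2^{(1)}$ and $d'=3$ in type $D_4^{(3)}$. Theorem~B
is proved. \qed

\begin{thebibliography}{99}

\bibitem{BH} M.~Besson and J.~Hong, \emph{Smooth locus of twisted affine Schubert
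varieties and twisted affine Demazure modules}, arXiv:2010.11357.

\bibitem{BR} P.~Bieker and T.~Richarz, \emph{Normality of Schubert varieties in
affine Grassmannians}, arXiv:2312.11154.

\bibitem{BGHSZ} A.~Bourget, J.~F.~Grimminger, A.~Hanany, M.~Sperling and Z.~Zhong,
\emph{Branes, quivers, and the affine Grassmannian}, arXiv:2102.06190.

\bibitem{BLSS} A.~Bourget, Q.~Lamouret, S.~M.~Soys\"uren and M.~Sperling,
\emph{Classification of minimal abelian Coulomb branches}, arXiv:2412.19766.

\bibitem{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry
and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem{BP} M.~Brion and P.~Polo, \emph{Generic singularities of certain Schubert
varieties}, Math. Z. 231 (1999), 301--324.

\bibitem{De} M.~Demazure, \emph{Anneaux gradu\'es normaux}, Introduction \`a la
th\'eorie des singularit\'es II, Hermann, 1988, 35--68.

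\bibitem{Dy} M.~Dyer, \emph{Reflection subgroups of Coxeter systems}, J. Algebra 135
(1990), 57--73.

\bibitem{HR} T.~Haines and T.~Richarz, \emph{Smoothness of Schubert varieties in
twisted affine Grassmannians}, arXiv:1809.08464.

\bibitem{Ju} D.~Juteau, \emph{Modular representations of reductive groups and
geometry of affine Grassmannians}, arXiv:0804.2041.

\bibitem{Ka} S.~Kato, \emph{Frobenius splitting of thick flag manifolds of
Kac--Moody algebras}, arXiv:1707.03773.

\bibitem{KL} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and
Hecke algebras}, Invent. Math. 53 (1979), 165--184.

\bibitem{KP} H.~Kraft and C.~Procesi, \emph{On the geometry of conjugacy classes in
classical groups}, Comment. Math. Helv. 57 (1982), 539--602.

\bibitem{Ku} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and
representation theory}, Progr. Math. 204, Birkh\"auser, 2002.

\bibitem{MOV} A.~Malkin, V.~Ostrik and M.~Vybornov, \emph{The minimal degeneration
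singularities in the affine Grassmannians}, Duke Math. J. 126 (2005), 233--249.

\bibitem{Mat} O.~Mathieu, \emph{Formules de caract\`eres pour les alg\`ebres de
Kac--Moody g\'en\'erales}, Ast\'erisque 159--160 (1988).

\bibitem{MP} R.~Moody and A.~Pianzola, \emph{Lie algebras with triangular
decompositions}, Wiley, 1995.

\bibitem{NP} B.~C.~Ng\^o and P.~Polo, \emph{R\'esolutions de Demazure affines et
formule de Casselman--Shalika g\'eom\'etrique}, J. Algebraic Geom. 10 (2001),
515--547.

\bibitem{PR} G.~Pappas and M.~Rapoport, \emph{Twisted loop groups and their affine
flag varieties}, Adv. Math. 219 (2008), 118--198.

\bibitem{PZ} G.~Pappas and R.~Zhou, \emph{On the smooth locus of affine Schubert
varieties}, arXiv:2312.14827.

\bibitem{St} J.~Stembridge, \emph{The partial order of dominant weights}, Adv. Math.
136 (1998), 340--364.

\bibitem{VP} E.~B.~Vinberg and V.~L.~Popov, \emph{On a class of quasihomogeneous
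affine varieties}, Math. USSR Izv. 6 (1972), 743--758.

\end{thebibliography}
\end{document}
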